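\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}

\title{Optimal Gevrey regularity in time, space and velocity for the
Vlasov-Poisson-Boltzmann system without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Gevrey regularity of solutions near a Maxwellian to the two-species non-cutoff Vlasov-Poisson-Boltzmann system in $\R^3$, which Deng proved to be $C^\infty$. For $0<s<1$ and $\gamma>\max\{-3,-\frac32-2s\}$, the distribution function has Gevrey index $\max\{1,\frac1{2s},\frac{2-\gamma}{4s}\}$ in $(x,v)$ and $\max\{1,\frac1{2s},\frac{2+2s-\gamma}{4s}\}$ in $(t,x,v)$ at positive times. For generic small data no smaller Gevrey index is possible, in any of the variables $t,x,v$ and on any time interval. The regularity extends to large smooth solutions with Gaussian tails and no vacuum. For hard potentials we also obtain global existence and exponential decay of the electric field, without $L^1$ assumptions. The proof differentiates the solution along translations and velocity dilations.
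\end{abstract}

\tableofcontents

\section{Introduction}
The Vlasov-Poisson-Boltzmann system governs a dilute plasma whose particles interact through binary collisions and through their own electric field. For non-cutoff hard potentials, Deng \cite{D} constructed global solutions near a Maxwellian and showed that they become $C^\infty$ in $(t,x,v)$ when the data have velocity moments of every order. We replace $C^\infty$ by the exact Gevrey class in each variable, under weaker assumptions on the data and on the kernel.

\paragraph{Model and Equation.} For a pair $h=(h_+,h_-)$ put $h_\Sigma=h_++h_-$. The densities $F_\pm(t,x,v)\ge0$, with $x,v\in\R^3$, satisfy
\begin{equation}\label{vpb}
\begin{gathered}
\pa_tF_\pm+v\cdot\nabla_xF_\pm\pm E\cdot\nabla_vF_\pm=Q(F_\Sigma,F_\pm),\\
E=-\nabla_x\phi,\qquad-\Delta_x\phi=\rho:=\int(F_+-F_-)\,dv,
\end{gathered}
\end{equation}
where $\phi$ vanishes at infinity and
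\[
Q(g,h)=\int_{\R^3}\int_{\mathbb S^2}B\,(g'_*h'-g_*h)\,d\sigma dv_*,\qquad
v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]

\paragraph{Collision Kernel.} We take $B=|v-v_*|^\gamma b(\cos\theta)$, where $\theta\in(0,\pi/2]$ is the angle between $v-v_*$ and $\sigma$, and assume throughout that
\begin{equation}\label{range}
\sin\theta\,b(\cos\theta)\approx\theta^{-1-2s},\qquad0<s<1,\qquad\gamma>\max\{-3,-\tfrac32-2s\}.
\end{equation}
This includes the hard potentials $\gamma+2s\ge0$ of \cite{D} and all inverse power laws $\gamma=1-4s$.

The perturbative theory of \eqref{vpb} starts with Guo \cite{G02} for hard spheres. Global solutions without cutoff are constructed in \cite{DL,XXZ,D,DD}, and $C^\infty$ smoothing is proved in \cite{D,D2}. We know of no Gevrey smoothing theorem for this system.

More is known without a field. The index $1+\frac1{2s}$ in $(x,v)$ was obtained in \cite{CHLZ,DLL}. Chen, Li and Xu \cite{CLX} improved it to $\max\{1,\frac1{2s}\}$ for $\gamma\ge0$, and Li, Liu and Wang \cite{LLW} found the corresponding short-time radii. He, Ji and Li \cite{HJL} obtained $\max\{1,\frac{2-\gamma}{4s}\}$ for soft potentials. In \cite{CLX,LLW} sharpness is inferred from model equations. Analyticity in time is known for the homogeneous Landau equation \cite{XX}. We are not aware of a published optimal index in time even for the inhomogeneous Boltzmann equation, which is the case $F_+=F_-$ of \eqref{vpb}.

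\paragraph{Reformulation.} Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F_\pm=\mu+u_\pm$, $u_\pm=\mu^{1/2}f_\pm$. With
\[
(\LL h)_\pm=\pa_th_\pm+v\cdot\nabla_xh_\pm\pm E\cdot\nabla_vh_\pm-Q(F_\Sigma,h_\pm),
\]
the system reads
\begin{gather}
(\LL u)_\pm=Q(u_\Sigma,\mu)\mp E\cdot\nabla_v\mu,\label{equ}\\
E=-\nabla_x\phi,\qquad\nabla_x\cdot E=\rho,\qquad\pa_tE=-\Pi J.\label{field}
\end{gather}
Here $J=\int v(u_+-u_-)\,dv$ and $\Pi=\nabla_x\Delta_x^{-1}\nabla_x\cdot$. The last equation follows from conservation of charge. The linearized operators for two species and for one species are
\[
L_\pm f=\mu^{-1/2}\big(2Q(\mu,u_\pm)+Q(u_\Sigma,\mu)\big),\qquad
L_0g=-\mu^{-1/2}\big(Q(\mu,\mu^{1/2}g)+Q(\mu^{1/2}g,\mu)\big).
\]

\paragraph{Notations.} We write $\pa^\alpha_\beta=\pa_x^\alpha\pa_v^\beta$ and $\jv=(1+|v|^2)^{1/2}$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to unweighted $L^2$. The positive constants $C,c,\lambda$ may change from line to line. The anisotropic norm of \cite{GS} is
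\[
|g|_N^2=\|\jv^{\gamma/2+s}g\|^2+\iint_{d(v,v')\le1}(\jv\langle v'\rangle)^{\frac{\gamma+2s+1}2}\frac{|g-g'|^2}{d(v,v')^{3+2s}}\,dvdv',
\]
where $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. For $0<\vt\le1$ set
\begin{gather*}
(g,h)_\vt=\int gh\,e^{\vt|v|^2/2}dv,\qquad|h|_\vt^2=(h,h)_\vt,\\
[h]_1^2=|h|_1^2+|e^{|v|^2/4}h|_N^2,\qquad[h]_\vt=\vt^{-3/4}[h(\cdot/\sqrt\vt)]_1,\\
\|h\|_{X^m}^2=\sum_{|\alpha|+|\beta|\le m}\int|\pa^\alpha_\beta h|_1^2\,dx,\qquad
\|h\|_{Y^m}^2=\sum_{|\alpha|+|\beta|\le m}\int[\pa^\alpha_\beta h]_1^2\,dx.
\end{gather*}
The operator $-\mu^{-1/2}\pa_{v_j}\mu^{1/2}$ is the creation operator of the Hermite basis. A product of $n$ creation or annihilation operators in one variable is dominated by the $n$-th power of the creation operator. Hence
\begin{equation}\label{herm}
\|v^{\beta'}\pa_\beta f\|\le2^{|\beta'|}\|\mu^{-1/2}\pa_{\beta+\beta'}u\|.
\end{equation}
Our energy is
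\[
\E(t)=\sum_{|\alpha|+|\beta|\le2}\|\jv^{2-|\alpha|-|\beta|}\pa^\alpha_\beta f\|^2+\|E\|^2\approx\|u\|_{X^2}^2+\|E\|^2 .
\]
Except in Theorem \ref{large}, a \emph{solution} is a weak solution with $\E\in L^\infty_t$ and $u\in L^2_tY^2$ on bounded time intervals. It is \emph{regular} if $(u,E)\in C^\infty_t(X^m\times H^m_x)$ for every $m$, up to $t=0$.

\paragraph{Main results.} Put $T_*=\infty$ if $\gamma+2s\ge0$, and $T_*=1$ otherwise. Let
\[
\K=\{f_0:\ \mu+\mu^{1/2}f_{0,\pm}\ge0,\ \E(0)\le\epsilon_0^2\}.
\]
This is a closed convex subset of the Hilbert space with norm $\E(0)^{1/2}$.

\begin{Thm}\label{exist}
If $\epsilon_0>0$ is small enough, each $f_0\in\K$ gives a unique solution on $[0,T_*)$. It satisfies $F_\pm\ge0$ and $\E(t)\le C\E(0)$. If $\gamma+2s\ge0$, then also
\begin{equation}\label{decay}
\|f_+(t)-f_-(t)\|+\|E(t)\|\le Ce^{-\lambda t}\E(0)^{1/2}.
\end{equation}
\end{Thm}

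The functional $\E$ is equivalent to $\E_{2,2}$ of \cite{D}. That paper requires further velocity weights, a third derivative when $s\ge\frac12$, and smallness of $f_0$ in $L^2_vL^1_x$ and of $E(0)$ in $L^1_x$. It gives the rate $t^{-5/4}$ for $E$. With angular cutoff, exponential decay of the field is due to Wang \cite{W}; see also \cite{LYZ}.

We measure the regularity of two unknowns, each with its own exponent $q$:
\[
\text{(a)}\quad g=F-\mu,\quad q=\max\{2,\gamma+2s\};\qquad\qquad
\text{(b)}\quad g=f,\quad q=\gamma+2s .
\]
For $q>0$ and $\iota\in\{0,1\}$ define
\begin{equation}\label{delta}
\delta_\iota=\frac1{2s}\Big(1+\frac{\max\{0,2s\iota-\gamma\}}q\Big),\qquad\tau_\iota=\max\{1,\delta_\iota\}.
\end{equation}
For $q\le0$ put $\tau_\iota=\infty$. The finite values are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
&\tau_0\ \text{(space and velocity)}&\tau_1\ \text{(time)}\\\hline
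F-\mu&\max\{1,\frac1{2s},\frac{2-\gamma}{4s}\}&\max\{1,\frac1{2s},\frac{2+2s-\gamma}{4s}\}\\
f&\max\{1,\frac1{2s},\frac1{\gamma+2s}\}&\max\{1,\frac1{2s},\frac2{\gamma+2s}\}
\end{array}
\]

\begin{Thm}\label{main}
Consider case (a), or case (b) with $q>0$. Let $n=l+|\alpha|+|\beta|$, and take $\iota=0$ if $l=0$ and $\iota=1$ otherwise. For $0<t<T_*$ and $\underline t=\min\{t,1\}$, the solutions of Theorem \ref{exist} satisfy
\begin{equation}\label{gev}
\|\pa_t^l\pa^\alpha_\beta g(t)\|\le\frac{C^{n+1}(n!)^{\tau_\iota}}{\underline t^{\,\delta_\iota n+l+|\alpha|}}\,\E(t-\underline t)^{1/2},
\end{equation}
where $C$ depends only on the collision kernel.
\end{Thm}

\begin{Thm}\label{sharp}
There is a dense $G_\delta$ subset of $\K$ whose solutions have the following property in both cases (a) and (b). Let $\pa\in\{\pa_t,\pa_{x_1},\pa_{v_1}\}$, with $\iota=1$ for $\pa_t$ and $\iota=0$ otherwise. If $1\le\tau'<\tau_\iota$, there are no nonempty open interval $I\subset(0,T_*)$ and constant $C$ such that
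\begin{equation}\label{better}
\|\pa^kg\|_{L^2(I\times\R^6)}\le C^{k+1}(k!)^{\tau'}\qquad\text{for all }k\ge0.
\end{equation}
\end{Thm}

Thus, in the sense of these $L^2$ bounds, all small solutions are analytic in $(t,x,v)$ if and only if $s\ge\frac12$ and $\gamma+2s\ge2$. The restriction $\gamma+2s>0$ for $f$ is necessary. By \eqref{gev}, any algebraic decay of $\E$, such as that in \cite{D}, passes to the Gevrey norms. Finally, the passage from $C^\infty$ to Gevrey regularity needs no smallness.

\begin{Thm}\label{large}
Let $F_\pm\ge0$ solve \eqref{vpb} on a compact interval $[0,T]$. Suppose that, for some $A>0$ and all $m$,
\[
e^{|v|^2/A}(F-\mu)\in C^\infty([0,T];H^m_{x,v}),\qquad E\in C^\infty([0,T];H^m_x),\qquad\int F_\Sigma\,dv\ge\frac1A .
\]
Then \eqref{gev} holds on $(0,T]$ in case (a), without the factor $\E^{1/2}$ and with $C$ depending on the solution.
\end{Thm}

Optimality here refers to the Gevrey scale $\tau\ge1$. We make no claim about ultra-analytic classes, about kernels outside \eqref{range}, or about global existence for $\gamma+2s<0$.

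Let us describe the method. For $x$ and $v$ we use time-weighted combinations of $t\nabla_x$ and $\nabla_v$. This idea comes from \cite{CLX,LLW}, and we arrange the fields as in H\'erau's hypocoercive functional \cite{H}. The first new point is that the pair $(\pa_t,-v\cdot\nabla_v)$ behaves like $(\pa_{x_j},\pa_{v_j})$, because $Q$ is homogeneous under dilations. Both indices then come from one computation. The term $E\cdot\nabla_v$ is stronger than the dissipation when $s<\frac12$. We control it by the derivative gained in \eqref{field} and by a positive term produced by the vector fields. We also use Guo's weight $e^{\pm\phi}$ \cite{G12} and a Gaussian weight decreasing in time, as in \cite{AMUXY}.

The second new point is the lower bound. We give the collision operator a complex strength $\zeta$. For small $\zeta$ a wave packet moves almost freely, and harmonic measure carries this information to $\zeta\approx1$.

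Section 2 collects the basic estimates and Section 3 constructs local solutions. Section 4 proves the regularity. It precedes the global existence proof in Section 5, which uses it. Section 6 proves optimality, and the appendix treats coercivity for large solutions.

\section{Preliminaries}
Constants are uniform for $\vt$ in compact subsets of $(0,1]$. A change of variables gives
\begin{equation}\label{cov}
Q\big(g(\tfrac{\cdot+w}c),h(\tfrac{\cdot+w}c)\big)=c^{3+\gamma}Q(g,h)(\tfrac{\cdot+w}c),\qquad c>0,\ w\in\R^3.
\end{equation}
In particular $Q$ obeys the Leibniz rule in $v$. We quote the following estimates.

\begin{Lem}\label{known}
\begin{itemize}
\item[(i)] $|(Q(g,h),k)_\vt|\lesssim|g|_\vt[h]_\vt[k]_\vt$.
\item[(ii)] $\|\jv^{\gamma/2}g\|_{H^s}\lesssim|g|_N\lesssim\|\jv^{\gamma/2+s}g\|_{H^s}$.
\item[(iii)] $L_0$ is symmetric and nonnegative, and $(L_0g,g)+\|g\|^2\approx|g|_N^2+\|g\|^2$.
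\item[(iv)] If $\gamma+2s\ge0$, then $-(Lf,f)\gtrsim|f-\mathbf Pf|_N^2$. Here $\mathbf P$ is the orthogonal projection onto the span of $(1,0)\mu^{1/2}$, $(0,1)\mu^{1/2}$, $(1,1)v_j\mu^{1/2}$ and $(1,1)|v|^2\mu^{1/2}$.
\end{itemize}
\end{Lem}
Parts (i)--(iii) are contained in \cite[Theorem 2.1, (2.15), Theorem 8.1]{GS}, with \eqref{cov} reducing (i) to $\vt=1$. For (iv) see \cite[Lemma 2.1]{D}.

\begin{Lem}\label{coer}
The inequality $(Q(p,h),h)_\vt\le-\lambda[h]_\vt^2+C|h|_\vt^2$ holds in each of the following cases:
\begin{itemize}
\item[(i)] $1-\vt$ and $|p-2\mu|_1$ are small;
\item[(ii)] $0\le p\le Ae^{-|v|^2/A}$, $\int p\ge1/A$ and $\vt\le\vt_0(A)$, with constants depending on $A$.
\end{itemize}
\end{Lem}
\begin{proof}
For $p=2\mu$ and $\vt=1$, use Lemma \ref{known}(iii) and bound $Q(h,\mu)$ by Lemma \ref{known}(i). In case (i), $p(\cdot/\sqrt\vt)-2\mu$ is small in $|\cdot|_1$, so after a dilation its contribution is absorbed. Case (ii) is proved in the appendix.
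\end{proof}

We use, also for Hilbert-valued functions, the product estimate
\begin{equation}\label{prod}
\big\||g||h|\big\|_{L^2_x}\lesssim\|g\|_{H^i_x}\|h\|_{H^j_x},\qquad i,j\ge0,\ i+j\ge2.
\end{equation}
From \eqref{field} and Sobolev's inequality,
\begin{equation}\label{ell}
\|\nabla_xE\|_{H^m}+\|\pa_tE\|_{H^m}\lesssim\|(\rho,J)\|_{H^m},\qquad
\|\pa_t^l\phi\|_{L^\infty}\lesssim\|\pa_t^lE\|_{H^1}\quad(l=0,1).
\end{equation}

Let $0\le t\le T\le1$, and let $(u,E)$ satisfy \eqref{field}. We consider three settings:
\begin{itemize}
\item[(S0)] $(u,E)$ is regular, $\sup\E$ is small, $\kappa=0$ and $\vt=1$;
\item[(S1)] the same, but with a small fixed $\kappa>0$ and $\vt=1-\kappa t$;
\item[(L)] $(u,E)$ is as in Theorem \ref{large}, and $\vt=\kappa(2-t)$ with $\kappa>0$ small in terms of the solution.
\end{itemize}
In each of them $\vt'=-\kappa$, and Lemma \ref{coer} applies to $p=F_\Sigma(t,x,\cdot)$ uniformly. For $w_\pm=e^{\vt(|v|^2/2\pm\phi)}$ we have $(v\cdot\nabla_x\pm E\cdot\nabla_v)w_\pm=0$. Therefore
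\begin{multline}\label{id}
2\iint hw_\pm\,(\pa_t+v\cdot\nabla_x\pm E\cdot\nabla_v)h\\
=\frac d{dt}\iint h^2w_\pm+\iint h^2w_\pm\Big(\frac\kappa2|v|^2\pm\kappa\phi\mp\vt\pa_t\phi\Big).
\end{multline}
For a small $\eta>0$ define the time-dependent norms
\begin{align*}
\|h\|_\X^2&=\sum_\pm\sum_{|\alpha|+|\beta|\le2}\eta^{2|\alpha|+4|\beta|}\int e^{\pm\vt\phi}|\pa^\alpha_\beta h_\pm|_\vt^2\,dx,\\
\|h\|_\Y^2&=\sum_\pm\sum_{|\alpha|+|\beta|\le2}\eta^{2|\alpha|+4|\beta|}\int e^{\pm\vt\phi}\big([\pa^\alpha_\beta h_\pm]_\vt^2+\kappa|v\,\pa^\alpha_\beta h_\pm|_\vt^2\big)\,dx .
\end{align*}
Then $\|h\|_\X\le\|h\|_\Y$. For fixed $\eta$, Lemma \ref{known}(i) and \eqref{prod} give
\begin{equation}\label{tri}
|(Q(g_\Sigma,h),k)_\X|\lesssim\|g\|_\X\|h\|_\Y\|k\|_\Y,\qquad\|a(x)h\|_\X\lesssim\|a\|_{H^2}\|h\|_\X .
\end{equation}
If one of $g,h$ is independent of $x$, these hold with the $x$-integration omitted from its norm.

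\begin{Lem}\label{energy}
In each setting one can fix $\eta$ so that
\[
\frac12\frac d{dt}\|h\|_\X^2+\lambda\|h\|_\Y^2\le C\|h\|_\X^2+(\LL h,h)_\X .
\]
\end{Lem}
\begin{proof}
Apply \eqref{id} and Lemma \ref{coer} to each $\pa^\alpha_\beta h_\pm$. This yields the left side with $\lambda$ independent of $\eta$. It remains to bound the commutators $[\pa^\alpha_\beta,\LL]$.

The transport commutator exchanges a $v$-derivative for an $x$-derivative, and contributes $C\eta\|h\|_\X^2$. The field commutator contributes $C_\eta\|\nabla_xE\|_{H^2}\|h\|_\X^2$ by \eqref{prod}. In the collision commutator at least one derivative falls on $F_\Sigma$. In setting (L) these derivatives are bounded in $|\cdot|_\vt$ uniformly in $x$, and the contribution is $C\eta\|h\|_\Y^2$. In the other settings this bound applies to the part $2\mu$ of $F_\Sigma$, while $u_\Sigma$ contributes $C_\eta\E^{1/2}\|h\|_\Y^2$. Choose first $\eta$ and then the bound on $\E$ small.
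\end{proof}

The next lemma is the source of the indices \eqref{delta}.

\begin{Lem}\label{interp}
Let $q=\max\{2,\gamma+2s\}$ if $\kappa>0$, and assume $q=\gamma+2s>0$ if $\kappa=0$. Let $\delta=\delta_\iota$. Let $P=\pa_{v_j}$ or, when $\iota=1$, also $P=-v\cdot\nabla_v$. Then
\[
K\|Ph\|_\X^2\lesssim\|Ph\|_\Y^2+K^{2\delta}\|h\|_\Y^2\qquad\text{for all }K\ge1.
\]
\end{Lem}
\begin{proof}
Put $\nu(g)^2=\|\jv^{\gamma/2}g\|_{H^s}^2+\|\jv^{q/2}g\|^2$. We claim that each $g(v)$ splits as $g^\sharp+g^\flat$, with
\begin{equation}\label{split}
\|g^\sharp\|\lesssim K^{-1/2}\nu(g),\qquad
\|\jv^\iota\nabla g^\flat\|+\|\jv^{1+\iota}g^\flat\|\lesssim K^{\delta-1/2}\nu(g).
\end{equation}
Write $g=\sum g_R$, $R=1,2,4,\dots$, using a smooth partition of unity with $\jv\approx R$ on the support of $g_R$. Put $\nu_R^2=R^\gamma\|g_R\|_{H^s}^2+R^q\|g_R\|^2$. Interpolation between $L^2$ and $H^1$ gives $\sum\nu_R^2\lesssim\nu(g)^2$.

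If $R^q>K$, assign $g_R$ to $g^\sharp$. Otherwise set $\Xi=(KR^{-\gamma})^{1/(2s)}$. Since $q\ge\gamma+2s$ we have $\Xi\ge1$, and \eqref{delta} gives $R^\iota\Xi\le K^\delta$. Let $g_R^\flat$ be a mollification of $g_R$ at scale $(10\Xi)^{-1}$. Assign it to $g^\flat$, and the remainder to $g^\sharp$. Then
\[
\|g_R-g_R^\flat\|^2\lesssim\Xi^{-2s}\|g_R\|_{H^s}^2\le K^{-1}\nu_R^2,\qquad
R^{2\iota}\|\nabla g_R^\flat\|^2\lesssim R^{2\iota}\Xi^{2-2s}\|g_R\|_{H^s}^2\le K^{2\delta-1}\nu_R^2 .
\]
Also $q\delta\ge1+\iota$ and $2\delta>1$, so $R^{2+2\iota}\le K^{2\delta-1}R^q$. The supports have bounded overlap, and \eqref{split} follows.

Let $\tilde P=e^{\vt|v|^2/4}Pe^{-\vt|v|^2/4}$. The second bound in \eqref{split} controls $\tilde Pg^\flat$ and $\tilde P^*g^\flat$. Splitting both $g$ and $k=\tilde Pg$, we get
\begin{align*}
\|k\|^2&=(k,k^\sharp)+(\tilde Pg^\flat,k-k^\sharp)+(g^\sharp,\tilde P^*k^\flat)\\
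&\lesssim\big(K^{-1/2}\nu(k)+K^{\delta-1/2}\nu(g)\big)\|k\|+K^{\delta-1}\nu(g)\nu(k).
\end{align*}
Hence $K\|\tilde Pg\|^2\lesssim\nu(\tilde Pg)^2+K^{2\delta}\nu(g)^2$. Apply this to $g=e^{\vt|v|^2/4}\pa^\alpha_\beta h_\pm$ and use Lemma \ref{known}(ii). The commutator $[\pa_\beta,v\cdot\nabla_v]=|\beta|\pa_\beta$ is covered by the last term, because $K\le K^{2\delta}$.
\end{proof}

\section{Local Existence}
\begin{Prop}\label{local}
There is $\epsilon_1>0$ such that every datum with $\E(0)\le\epsilon_1^2$ has a unique solution on $[0,1]$, and
\begin{equation}\label{loc}
\sup_{[0,1]}\E+\int_0^1\|u\|_{Y^2}^2\,dt\lesssim\E(0).
\end{equation}
The solution is regular if $u(0)\in\bigcap_mX^m$. Weak convergence of the data implies convergence of the solutions as distributions. If $F_\pm(0)\ge0$, then $F_\pm\ge0$.
\end{Prop}
\begin{proof}
\emph{Step 1. Approximation.} Suppose first that $u(0)\in\bigcap_mX^m$. Let $P_n$, $n\ge2$, be the $(\cdot,\cdot)_1$-orthogonal projection onto the functions $p(v)\mu$ with $p$ a polynomial of degree at most $n$. Projecting \eqref{equ} and the datum, and keeping \eqref{field}, we obtain a finite semilinear symmetric hyperbolic system in $x$. It has a smooth solution $(u,E)$ as long as the $H^2_x$ norm stays bounded. Since $\pa_\beta P_n=P_{n+|\beta|}\pa_\beta$, the projection disappears when we apply $\pa^\alpha_\beta$ and pair with $e^{\pm\phi}\pa^\alpha_\beta u_\pm$. While $\E$ is small, Lemma \ref{energy} in setting (S0) and \eqref{tri} give
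\[
\frac d{dt}\big(\|u\|_\X^2+\|E\|^2\big)+\lambda\|u\|_\Y^2\le C\big(\|u\|_\X^2+\|E\|^2\big).
\]
By continuity, \eqref{loc} holds uniformly in $n$.

Now apply \eqref{id} and Lemma \ref{coer} to all derivatives of order at most $m$, where $m\ge3$. By \eqref{prod} and \eqref{ell}, the commutators and the right side of \eqref{equ} contribute at most
\[
C_m(1+\|u\|_{Y^{m-1}})(1+\|u\|_{X^m})\|u\|_{Y^m}.
\]
Young's inequality, Gronwall's lemma and induction on $m$ bound $u$ in $L^\infty_tX^m\cap L^2_tY^m$, uniformly in $n$. No further smallness is used.

\emph{Step 2. Limits.} Consider a sequence of exact or projected solutions satisfying \eqref{loc}. The equation bounds the time derivatives in a negative space, and $X^2$ embeds compactly in $X^0$ locally in $x$. So a subsequence of $(u,E)$ converges in $C_t(X^0\times L^2)$ locally in $x$, and $u$ converges weakly in $L^2_tY^2$. By Lemma \ref{known}(i) the quadratic terms pass to the limit. For the data of Step 1 this gives a solution in every $L^\infty_tX^m$. It is smooth in time by the equation.

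A general datum is approximated by mollifying in $x$ and applying the Fokker-Planck semigroup $\exp(\varepsilon\nabla_v\cdot(\nabla_v+v))$ to $F(0)$. These operations preserve positivity. As the semigroup is diagonal in the Hermite basis, the approximations lie in every $X^m$ and converge in energy norm. The same compactness argument gives existence. Together with uniqueness, it also gives the asserted weak continuity.

\emph{Step 3. Uniqueness.} If $\tilde u$ is another solution, then $h=u-\tilde u$ satisfies
\[
(\LL h)_\pm=Q(h_\Sigma,\tilde F_\pm)\mp(E-\tilde E)\cdot\nabla_v\tilde F_\pm .
\]
The transport and field terms lie in $L^2_tX^0$, and the collision terms lie in the dual of $L^2_tY^0$, so \eqref{id} applies. Put $Z=\sum_\pm\iint h_\pm^2w_\pm+\|E-\tilde E\|^2$. Lemmas \ref{known} and \ref{coer}, with \eqref{prod} and \eqref{ell}, give $Z'\lesssim(1+\|\tilde u\|_{Y^2}^2)Z$. Hence $Z=0$.

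\emph{Step 4. Positivity.} It suffices to treat regular solutions. Put $n_\pm=\min\{F_\pm,0\}$ and $p=\max\{F_\Sigma,0\}$. Then
\[
|n_\pm|\le|u_\pm|,\qquad|p-2\mu|\le|u_\Sigma|,\qquad|F_\Sigma-p|\le|n_+|+|n_-|.
\]
For $h\ge0$ we have $Q(p,h)\ge0$ outside the support of $h$. Approximating $F_\pm-n_\pm$ and $n_\pm$ in weighted $H^1_v$ by smooth truncations with disjoint supports, we get $(Q(p,F_\pm-n_\pm),n_\pm)_1\le0$. Thus
\[
(Q(F_\Sigma,F_\pm),n_\pm)_1\le(Q(p,n_\pm),n_\pm)_1+C|n|_1[F_\pm]_1[n_\pm]_1\le C(1+[F_\pm]_1^2)|n|_1^2
\]
by Lemma \ref{coer}(i). Now \eqref{id} and Gronwall's lemma give $n=0$.
\end{proof}

\section{Regularity}
Fix $\iota\in\{0,1\}$, let $q$ be as in Lemma \ref{interp}, and write $\delta=\delta_\iota$, $\tau=\tau_\iota$.

\begin{Prop}\label{key}
Let $(u,E)$ solve \eqref{equ}--\eqref{field} in one of the settings (S0), (S1), (L), and put $\epsilon=\sup_t(\|u\|_\X+\|E\|_{H^2})$. There are $t_0,C>0$, depending only on the constants of Section 2 and on an upper bound for $\epsilon$, such that
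\[
t^{\delta k+l+|\alpha|}\|\pa_t^l\pa^\alpha_\beta u(t)\|_\X\le\epsilon\,C^{k+1}(k!)^\tau,\qquad k=l+|\alpha|+|\beta|,\quad t\le\min\{t_0,T\},
\]
where $l=0$ if $\iota=0$.
\end{Prop}
\begin{proof}
\emph{Step 1. A family of equations.} Introduce parameters $y=(y_0,y')$ and $z=(z_0,z')$ near $0\in\R^{1+3}$. The index $j$ runs over $0,1,2,3$ if $\iota=1$. If $\iota=0$, it runs over $1,2,3$ and we freeze $y_0=z_0=0$. Define
\begin{gather*}
U=(1+z_0)^{-2-\gamma}u\Big(t+y_0,x+y',\frac{v+z'}{1+z_0}\Big),\qquad
M=(1+z_0)^{-2-\gamma}\mu\Big(\frac{v+z'}{1+z_0}\Big),\\
\mathsf E=(1+z_0)^2E(t+y_0,x+y').
\end{gather*}
With $\mathcal T=\pa_t+z\cdot\nabla_y$ we have
\begin{equation}\label{fam}
(\mathcal T+v\cdot\nabla_x)U_\pm\pm\mathsf E\cdot\nabla_v(U_\pm+M)=Q(2M+U_\Sigma,U_\pm)+Q(U_\Sigma,M).
\end{equation}
Indeed, by \eqref{cov} each term is $(1+z_0)^{-1-\gamma}$ times the corresponding term of \eqref{equ} at the transformed point.

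For a small $r>0$ consider the commuting derivations
\[
V_j=rt^\delta\pa_{z_j},\qquad W_j=rt^{\delta+1}\pa_{y_j}+(\delta+3)V_j .
\]
A direct computation gives
\begin{equation}\label{comm}
t[\mathcal T,V_j]=(2\delta+3)V_j-W_j,\qquad t[\mathcal T,W_j]=(\delta+2)(\delta+3)V_j-2W_j .
\end{equation}
Let $H^k$ be the array of all ordered products of $k$ of these derivations. Arrays carry the $\ell^2$ norm over their entries. Denote by $u^{(k)},M^{(k)},E^{(k)}$ the values of $H^kU,H^kM,H^k\mathsf E$ at $y=z=0$. Applying $H^k$ to \eqref{fam} gives
\begin{equation}\label{hier}
\begin{aligned}
(\LL u^{(k)})_\pm={}&[\mathcal T,H^k]U_\pm+\sum_{i=1}^k\binom ki\Big\{Q(2M^{(i)}+u^{(i)}_\Sigma,u^{(k-i)}_\pm)\mp E^{(i)}\cdot\nabla_vu^{(k-i)}_\pm\Big\}\\
&+\sum_{i=0}^k\binom ki\Big\{Q(u^{(i)}_\Sigma,M^{(k-i)})\mp E^{(i)}\cdot\nabla_vM^{(k-i)}\Big\}.
\end{aligned}
\end{equation}
From now on, arrays are evaluated at $y=z=0$. In \eqref{hier}, $\binom ki$ abbreviates the sum over the ways of choosing $i$ of the $k$ positions for the first factor. The norm of a tensor product of arrays is the product of their norms. So \eqref{tri} applies to each choice, with a constant independent of $k$ and $i$.

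Set
\[
a_k=\|u^{(k)}\|_\X,\qquad d_k^2=\|u^{(k)}\|_\Y^2+\frac kta_k^2,\qquad e_k=\|E^{(k)}\|_{H^2},\qquad m_k=(C_0r)^kk!.
\]
The Gaussian $M$ is holomorphic near $z=0$ in all the velocity norms in use. By Cauchy's estimates, these norms of $M^{(k)}$ and $\nabla_vM^{(k)}$ are at most $Cm_k$, for a suitable $C_0$. Lemma \ref{energy} applied to \eqref{equ} gives
\begin{equation}\label{zero}
\int_0^Td_0^2\,dt\lesssim\epsilon^2 .
\end{equation}

Fix $n\ge1$. For nonnegative sequences define
\[
\omega_k=\frac{k+1}{(k!)^\tau},\qquad\sn p^2=\sum_{k=0}^n\omega_k^2p_k^2,\qquad(p\star p')_k=\sum_{i=0}^k\binom kip_ip'_{k-i},
\]
and let $p^\circ$ be $p$ with $p_0$ replaced by $0$. Since $\tau\ge1$, we have $\omega_k\binom ki\le\omega_i\omega_{k-i}(\frac1{i+1}+\frac1{k-i+1})$. The Young and Cauchy-Schwarz inequalities therefore give
\begin{equation}\label{alg}
\sn{p\star p'}\lesssim\sn p\,\sn{p'}.
\end{equation}
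Put $\mathsf A=\sn{a^\circ}$ and $\mathsf D=\sn{d^\circ}$, so that $\mathsf A\le\mathsf D$. For small $r$ we have $\sn{m^\circ}\lesssim r$. The constants in Steps 2 and 3 are independent of $k,n,r$.

\emph{Step 2. The commutator.} The $k$ positions in $H^k$ contribute equally. So \eqref{comm} and Young's inequality give
\begin{equation}\label{good}
([\mathcal T,H^k]U,u^{(k)})_\X\le-\frac kta_k^2+C\frac kt\sum_j\|V_jH^{k-1}U\|_\X^2 .
\end{equation}
The definition of $U$ implies, for all small $y,z$,
\[
\pa_{z_j}U=\pa_{v_j}U\quad(j\ge1),\qquad\pa_{z_0}U=-(v\cdot\nabla_v+2+\gamma+z\cdot\nabla_z)U.
\]
Moreover $[V_j,z\cdot\nabla_z]=V_j$ and $[W_j,z\cdot\nabla_z]=(\delta+3)V_j$. Hence
\begin{equation}\label{VP}
V_jH^{k-1}U=rt^\delta(P+\mathcal B)u^{(k-1)},
\end{equation}
where $P$ is one of the operators of Lemma \ref{interp}, and $\mathcal B$ is a constant matrix of norm at most $Ck$ acting on the array indices. If $j\ge1$, then $\mathcal B=0$.

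Apply Lemma \ref{interp} with $K=\Lambda k/t$, where $\Lambda\ge1$. Since $V_jH^{k-1}U$ is a subarray of $u^{(k)}$,
\[
\frac kt\|rt^\delta Pu^{(k-1)}\|_\X^2\le\frac C\Lambda\Big(d_k^2+r^2k^2d_{k-1}^2+r^2(\Lambda k)^{2\delta}d_{k-1}^2\Big).
\]
For the term with $\mathcal B$ use $t^{2\delta-1}\le1$ and $ka_{k-1}^2\le d_{k-1}^2$. So the last term of \eqref{good} is at most $C\Lambda^{-1}d_k^2+C_\Lambda r^2k^{2\tau}d_{k-1}^2$. Since $k^\tau\omega_k\le2\omega_{k-1}$, its sum over $1\le k\le n$ with weights $\omega_k^2$ is at most
\begin{equation}\label{b1}
C\Lambda^{-1}\mathsf D^2+C_\Lambda r^2(d_0^2+\mathsf D^2).
\end{equation}

\emph{Step 3. Collision and field terms.} By \eqref{tri}, the collision terms of \eqref{hier}, paired with $u^{(k)}$, are bounded by $C\big((m^\circ+a^\circ)\star d+a\star m\big)_kd_k$. We only sum over $k\ge1$, so the product $a_0m_0$ does not occur. By \eqref{alg} the weighted sum is at most
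\begin{equation}\label{b2}
C(r+\mathsf A)(d_0+\mathsf D)\mathsf D+C(\mathsf A+r\epsilon)\mathsf D .
\end{equation}

For the field, \eqref{field} gives $\nabla_{z'}\mathsf E=0$ and
\begin{gather*}
\pa_{z_0}\mathsf E=\frac{2\mathsf E}{1+z_0},\qquad
\nabla_{y'}\mathsf E=(1+z_0)^{1+\gamma}\nabla_x^2\Delta_x^{-1}\int(U_+-U_-)\,dv,\\
\pa_{y_0}\mathsf E=-(1+z_0)^\gamma\,\Pi\int(v+z')(U_+-U_-)\,dv .
\end{gather*}
Thus $\nabla_{y,z}\mathsf E$ is the image of $(U,\mathsf E)$ under an operator that is analytic in $z$ and bounded from $\X\times H^2$ to $H^2$. With $p_k=e_{k+1}/(rt^\delta)$, the Leibniz rule gives $p\le Cm\star(a+e)$. Also $\sn{e^\circ}\le2r\sn p$. For small $r$, \eqref{alg} now yields
\begin{equation}\label{pe}
\sn p\lesssim\epsilon+\mathsf A,\qquad\sn{e^\circ}\lesssim r(\epsilon+\mathsf A).
\end{equation}
By \eqref{VP}, $rt^\delta\|\nabla_vu^{(k-i)}\|_\X\le a_{k-i+1}$. Since $\binom k{i+1}\le\binom ki\sqrt{k(k-i)}$,
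\[
\sum_{i=1}^k\binom kie_i\|\nabla_vu^{(k-i)}\|_\X\,a_k\le\sum_{i=0}^{k-1}\binom k{i+1}p_ia_{k-i}a_k\le t\,(p\star d^\circ)_k\,d_k .
\]
The terms $E^{(i)}\cdot\nabla_vM^{(k-i)}$ contribute $C(e\star m)_ka_k$. By \eqref{pe}, the weighted sum of all field terms is at most
\begin{equation}\label{b3}
Ct(\epsilon+\mathsf A)\mathsf D^2+Cr(\epsilon+\mathsf A)\mathsf A .
\end{equation}

\emph{Step 4. Conclusion.} Apply Lemma \ref{energy} to \eqref{hier}, move the negative term of \eqref{good} to the left, and sum. Then $\frac12(\mathsf A^2)'+\lambda\mathsf D^2$ is bounded by $C\mathsf A^2$ plus \eqref{b1}, \eqref{b2} and \eqref{b3}. Fix $\Lambda$ large, and then $c_0,t_0$ small. As long as $r,\mathsf A\le c_0$ and $t\le t_0$, Young's inequality gives
\[
(\mathsf A^2)'\le C(1+d_0^2)\mathsf A^2+Cr^2(\epsilon^2+d_0^2).
\]
The function $\mathsf A$ is continuous and $\mathsf A(0)=0$, because $u$ is smooth up to $t=0$. By \eqref{zero} and Gronwall's lemma, $\mathsf A\le Cr\epsilon$. Fix $r$ so small that $Cr\epsilon<c_0$. Then the bound holds up to time $\min\{t_0,T\}$, for every $n$. In particular $a_k\le C\epsilon(k!)^\tau$ for all $k$.

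Finally, $rt^\delta\pa_{z_j}$ and $rt^{\delta+1}\pa_{y_j}$ are fixed linear combinations of $V_j$ and $W_j$. At $y=z=0$ we have $\pa_{y_0}^l\pa_{y'}^\alpha\pa_{z'}^\beta U=\pa_t^l\pa^\alpha_\beta u$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{large}]
Take a regular solution from Proposition \ref{local}, with $\epsilon_1$ small. Apply Proposition \ref{key}, starting at time $\max\{0,t-t_0\}$. In case (a) use setting (S1). In case (b) use setting (S0) and \eqref{herm}. With \eqref{loc}, this gives \eqref{gev} for $0<t\le1$. By approximation, \eqref{gev} holds on $(0,1]$ for every solution of Proposition \ref{local}. Only this local statement is used in Section 5. Once Theorem \ref{exist} is proved, we apply it from time $t-1$ to cover $t>1$.

Theorem \ref{large} follows in the same way from setting (L), whose constants are uniform over the subintervals of $[0,T]$.
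\end{proof}

\section{Global Existence}
For $\gamma+2s<0$, Theorem \ref{exist} is contained in Proposition \ref{local}. In this section $\gamma+2s\ge0$. Following an idea of Guo \cite{G10}, we control a weak norm by the relative entropy.

\begin{Lem}\label{ent}
A regular solution with $F_\pm\ge0$ satisfies
\[
\sum_\pm\iint\frac{u_\pm(t)^2}{F_\pm(t)+\mu}\,dxdv+\|E(t)\|^2\lesssim\E(0).
\]
\end{Lem}
\begin{proof}
For $0<a<1$ put $F^a=\mu+au\ge(1-a)\mu$. The pair $(F^a,aE)$ solves \eqref{vpb} with the additional source
\[
a(1-a)\big(Q(u_\Sigma,u_\pm)\mp E\cdot\nabla_vu_\pm\big).
\]
Multiply by $\log(F_\pm^a/\mu)$, integrate and sum. The integrals converge because this multiplier is bounded by $C_a|u_\pm|/\mu$. The collision terms are nonpositive by the $H$-theorem, and $\frac12\frac d{dt}\|E\|^2=-(E,J)$. The multiplier is also bounded by $C\jv^2+|\log(1-a)|$. So the source contributes $o(1)$ as $a\to1$, on bounded time intervals. Therefore
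\[
\mathcal H_a=\sum_\pm\iint\Big(F_\pm^a\log\frac{F_\pm^a}\mu-F_\pm^a+\mu\Big)+\frac{a^2}2\|E\|^2
\]
satisfies $\mathcal H_a(t)\le\mathcal H_a(0)+o(1)$. Its integrand lies between $a^2u_\pm^2/(2F_\pm+2\mu)$ and $u_\pm^2/\mu$. Let $a\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By the approximation in Proposition \ref{local}, it suffices to prove the bounds for regular solutions.

\emph{Step 1. The uniform bound.} Suppose that $\mathcal M=\sup_{[0,T]}\E$ is small. We repeat the proof of Lemma \ref{energy} in setting (S0) with $h=u$. This time we keep both terms of $L$ together, and apply Lemma \ref{known}(iv) to $\mu^{-1/2}\pa^\alpha_\beta u$. Note that $\|g\|\le|g|_N$ now.

The transport commutator, and the collision terms in which a derivative falls on $\mu$, cost $C\eta\|u\|_\Y^2$. The nonlinear terms, $\pa_t\phi$ and $e^{\pm\phi}-1$ cost $C_\eta\mathcal M^{1/2}\|u\|_\Y^2$. The term $E\cdot\nabla_v\mu$ costs $C\|E\|_{H^2}\|u\|_\X$. The projections $\mathbf P\mu^{-1/2}\pa^\alpha_\beta u$ and $\nabla_xE$ are controlled by velocity moments, for which we use $(\int\jv^2|h|\,dv)^2\lesssim\|h\|_{L^2_v}|h|_1$. Choosing $\eta$ and then $\mathcal M$ small, we obtain
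\begin{equation}\label{glob}
\frac d{dt}\|u\|_\X^2+\lambda\|u\|_\X^2\le C\big(\|u\|_{H^2_{x,v}}^2+\|E\|^2\big),
\end{equation}
where the norm on the right has no weight.

For $1\le t\le T$, the local form of \eqref{gev} in case (a) gives $\|u(t)\|_{H^4_{x,v}}^2\lesssim\mathcal M$. In particular $F(t)$ is uniformly bounded, so Lemma \ref{ent} gives $\|u(t)\|^2+\|E(t)\|^2\lesssim\E(0)$. By interpolation, $\|u(t)\|_{H^2_{x,v}}^2\lesssim(\E(0)\mathcal M)^{1/2}$. Integrating \eqref{glob} from $t=1$ and using \eqref{loc}, we find
\[
\mathcal M\lesssim\E(0)+(\E(0)\mathcal M)^{1/2}.
\]
Hence $\mathcal M\le C_1\E(0)$, with $C_1$ independent of $T$. If $\epsilon_0$ is small, Proposition \ref{local} extends the solution to $[0,T+1]$ with small energy, and the same bound then holds there. Induction gives the global solution.

\emph{Step 2. Decay.} Put $h=f_+-f_-$ and $h^\perp=h-\rho\mu^{1/2}$. Then
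\begin{multline*}
\pa_th+v\cdot\nabla_xh-2E\cdot v\mu^{1/2}-2\mu^{-1/2}Q(\mu,\mu^{1/2}h^\perp)\\
=\mu^{-1/2}\big(Q(u_\Sigma,\mu^{1/2}h)-E\cdot\nabla_vu_\Sigma\big).
\end{multline*}
Let $\mathcal D=\|h^\perp\|_{L^2_xN}^2+\|\rho\|^2+\|E\|^2$. Since $\|\nabla_xE\|=\|\rho\|$, the right side has norm at most $C\epsilon_0\mathcal D^{1/2}$ in the dual of $L^2_xN$. Test first with $h$, using Lemma \ref{known}(iv) for the pair $(h,-h)$. Then test with $-E\cdot v\mu^{1/2}$. By \eqref{field} and $\|J\|\lesssim\|h^\perp\|$, the results are
\begin{align*}
\frac d{dt}\Big(\frac12\|h\|^2+\|E\|^2\Big)+\lambda\|h^\perp\|_{L^2_xN}^2&\le C\epsilon_0\mathcal D,\\
-\frac d{dt}(J,E)+\|\rho\|^2+2\|E\|^2&\le C\|h^\perp\|_{L^2_xN}\mathcal D^{1/2}+C\epsilon_0\mathcal D .
\end{align*}
Adding a small multiple of the second inequality to the first gives a functional $Z\approx\|h\|^2+\|E\|^2$ with $Z'\le-\lambda\mathcal D\le-cZ$. This proves \eqref{decay}.
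\end{proof}

\section{Optimality}
For $\zeta\ge0$ let $S_\zeta(t)$ be the solution operator of the scalar equation
\[
\pa_th+v\cdot\nabla_xh+2\zeta L_0h=0.
\]
For $\zeta>0$, existence and uniqueness follow from the linear version of Section 3. By scaling,
\begin{equation}\label{scal}
(S_\zeta(t)h)(x,v)=(S_1(\zeta t)h^\zeta)(\zeta x,v),\qquad h^\zeta(x,v)=h(x/\zeta,v).
\end{equation}
Take $0\le\varphi\in C_c^\infty(B_1)$ with $\|\varphi\|=1$, and $0\le\chi\in C_c^\infty(0,\infty)$ with $\int\chi=1$. For $4\le R\le\xi$ and $\mathbf e_1=(1,0,0)$ define
\[
h=R^{-3/2}\varphi(x/R)\,\varphi(v-R\mathbf e_1)\,e^{\mathrm i\xi x_1},\qquad
\Phi(\zeta)=\int\chi(t)\,(S_\zeta(t)h,S_0(t)h)\,dt .
\]

\begin{Lem}\label{lower}
Let $\zeta_1>1$ and $D=1+R^\gamma\xi^{2s}$. Then $\max_{[1,\zeta_1]}|\Phi|\ge e^{-CD}$, with $C$ independent of $R$ and $\xi$.
\end{Lem}
\begin{proof}
The Hermite-Galerkin approximations of $S_\zeta(t)$ are entire in $\zeta$. They are contractions for $\operatorname{Re}\zeta\ge0$, since $L_0$ is symmetric and nonnegative, and they converge weakly on $h$ for $\zeta>0$. By Vitali's theorem, $\Phi$ extends holomorphically to $\operatorname{Re}\zeta>0$, with $|\Phi|\le1$.

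Put $k=S_0(t)h=h(x-tv,v)$, with $t$ in a bounded interval. For $v,v'$ within distance $2$ of $R\mathbf e_1$,
\[
d(v,v')\approx R|v_1-v_1'|+|v_2-v_2'|+|v_3-v_3'|,\qquad|k-k'|\lesssim R^{-3/2}\min\{1,(\xi/R)\,d(v,v')\}.
\]
Also $k$ vanishes unless $|x|\le CR$. Rescaling $v_1-v_1'$ by $R$ in the definition of $|\cdot|_N$, we get
\[
(L_0k,k)\lesssim1+\|k\|_{L^2_xN}^2\lesssim1+R^{\gamma+2s}+R^{\gamma+2s+1}R^{-1}(\xi/R)^{2s}\lesssim D .
\]
For $\zeta>0$ the difference $w=S_\zeta(t)h-k$ therefore satisfies
\[
\frac d{dt}\|w\|^2=-4\zeta\operatorname{Re}(L_0(w+k),w)\le\zeta(L_0k,k)\le C\zeta D .
\]
So $|\Phi(\zeta_0)|\ge\frac12$ at $\zeta_0=c/D$, for a small $c>0$.

Let $\varpi$ be the harmonic measure of the slit $[1,\zeta_1]$ in the right half-plane. Hopf's lemma at the origin gives $\varpi(\zeta_0)\gtrsim\zeta_0$. The two-constants theorem gives $\frac12\le(\max_{[1,\zeta_1]}|\Phi|)^{\varpi(\zeta_0)}$, which proves the lemma.
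\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix case (a) or (b), the derivative $\pa$, an interval $I\Subset(0,T_*)$ with rational endpoints, a rational $\tau'\in(1,\tau_\iota)$ and an integer $C$. Let $\mathcal A\subset\K$ be the set of data whose solutions satisfy \eqref{better}. These countably many sets cover all exceptional data. By Proposition \ref{local}, $\mathcal A$ is weakly sequentially closed. It is also invariant under translations in $x$. By Baire's theorem it suffices to show that $\mathcal A$ has no interior point in $\K$.

\emph{Step 1. Reduction to the origin.} Suppose that $f_*$ is an interior point. Since $\K$ is convex and bounded, there is $a_0>0$ such that $(1-a_0)f_*+a_0f_0(\cdot-x_0)\in\mathcal A$ for all $f_0\in\K$ and $x_0\in\R^3$. Translate back by $x_0$ and let $|x_0|\to\infty$. The translates of $f_*$ tend weakly to zero, so
\begin{equation}\label{ball}
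a_0\K\subset\mathcal A .
\end{equation}

\emph{Step 2. Choice of the packet.} Take $\varphi$ and $\chi$ of Gevrey order $\tau'$, and $\zeta_1>1$, such that $\zeta\operatorname{supp}\chi\subset I$ for all $\zeta\in[1,\zeta_1]$. Let $\xi\to\infty$ and put $\Omega=R^\iota\xi$. If $q>0$, choose
\[
R=4\quad\text{if }\gamma\ge2s\iota,\qquad\quad R=\xi^{2s/(q-\gamma)}\quad\text{if }\gamma<2s\iota .
\]
In the second case $R\le\xi$, $D\approx R^q$ and $\Omega=R^{q\delta_\iota}$. So $D\approx\Omega^{1/\delta_\iota}$ in both cases, and $\delta_\iota=\tau_\iota>\tau'$. If $q\le0$, choose $R=\xi$, so that $D\approx1$. In all cases
\begin{equation}\label{small}
D+\log\xi=o(\Omega^{1/\tau'}),
\end{equation}
and in case (a) we also have $R^2\lesssim D$.

For $\zeta\in[1,\zeta_1]$ define the linear functional
\[
\ell(k)=\iiint\chi(t)\,k(\zeta t,\zeta x,v)\,\overline{h(x-tv,v)}\,dtdxdv .
\]
Let $f$ be a solution with datum in $\mathcal A$. The integrand of $\ell(f_+)$ equals $g_+(\zeta t,\zeta x,v)\,\Psi\,e^{-\mathrm i\xi(x_1-tv_1)}$. In case (b),
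\[
\Psi=\chi(t)R^{-3/2}\varphi\big((x-tv)/R\big)\varphi(v-R\mathbf e_1),
\]
and in case (a) there is an extra factor $\mu^{-1/2}$. Since $|v|\le2R$ on the support, we have $\|\pa^n\Psi\|\le C^{n+1}(n!)^{\tau'}e^{CD}$ in both cases. The phase is linear in the variable of $\pa$, with slope at least $c\Omega$ in absolute value on the support. Integrate by parts $n$ times, optimize in $n$ and use \eqref{small}. For large $\xi$ this gives
\begin{equation}\label{up}
|\ell(f_+)|\le Ce^{CD}\inf_n(C/\Omega)^n(n!)^{\tau'}\le e^{-4G},\qquad G=c\,\Omega^{1/\tau'}.
\end{equation}

\emph{Step 3. Linearization.} We have $h^\zeta=\frac12\sum_{m=0}^3\mathrm i^mh_m$, where
\[
h_m=|h^\zeta|\big(1+\cos(\xi x_1/\zeta-m\pi/2)\big)\ge0 .
\]
Put $a=e^{-2G}$. The datum $(ah_m,ah_m)$ has no field and has energy at most $Ca^2\xi^4$. By \eqref{ball} it lies in $\mathcal A$ for large $\xi$. By uniqueness, its solution has $f_+=f_-$ and $E=0$. Thus $w=f_+-aS_1(t)h_m$ solves the linear equation with zero datum and source $2\mu^{-1/2}Q(u_+,u_+)$. Lemma \ref{known} gives
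\[
\frac d{dt}\|w\|^2\lesssim\|w\|^2+\|u\|_{X^2}^2\|u\|_{Y^2}^2 .
\]
By Theorem \ref{exist} and \eqref{loc}, $\|w\|\lesssim a^2\xi^4$ on $I$. Together with \eqref{up}, this yields
\[
|\ell(S_1(\cdot)h_m)|\le a^{-1}e^{-4G}+Ca\xi^4\lesssim\xi^4e^{-2G}.
\]
By \eqref{scal}, $\Phi(\zeta)=\ell(S_1(\cdot)h^\zeta)$. Hence $|\Phi|\le e^{-G}$ on $[1,\zeta_1]$ for large $\xi$. This contradicts Lemma \ref{lower} and \eqref{small}.
\end{proof}

\section{Appendix}
\paragraph{Coercivity for large solutions.} We prove Lemma \ref{coer}(ii). After a dilation we may work with $(\cdot,\cdot)_1$ and replace $p$ by $\vt^{-3/2}p(\cdot/\sqrt\vt)$. For small $\vt$, the new $p$ has mass at least $1/(2A)$ in $\{|v|\le\frac14\}$, and $\sup_{|v|>1/4}p\mu^{-2}$ is as small as we wish.

Put $g=e^{|v|^2/4}h$ and $\psi=(\mu_*'/\mu_*)^{1/2}$. The weak form of $Q$ and conservation of energy give $(Q(p,h),h)_1=\int Bp_*g(\psi g'-g)$. Thus
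\begin{equation}\label{three}
2(Q(p,h),h)_1=-\int Bp_*(g'-\psi g)^2+\int Bp_*(g'^2-g^2)+\int Bp_*(\psi^2-1)g^2,
\end{equation}
where the integrals are over $(v,v_*,\sigma)$ and the azimuth is integrated first. By the cancellation lemma \cite[Lemma 1]{ADVW}, the second integral is a constant multiple of $\iint|v-v_*|^\gamma p_*g^2$. It is therefore at most $C\|\jv^{\gamma/2}g\|^2$.

Let $w=v_*'-v_*$. Then $|w|=|v-v_*|\sin\frac\theta2$, and the component of $w$ along $v-v_*$ has length $|w|^2/|v-v_*|$. We average over the two signs of the orthogonal component. Taylor's formula gives
\begin{equation}\label{tay}
\Big|\int b\,(\psi^2-1)\,d\sigma\Big|+\int b\,(\psi-1)^2d\sigma\lesssim\mu_*^{-1}\langle v-v_*\rangle^{2s}.
\end{equation}
If $|v_*|\le\frac14$ and $|v|\ge2$, the inequality $\cosh a\le e^{a^2/2}$ shows that the average of $\psi^2=e^{-v_*\cdot w-|w|^2/2}$ is at most $e^{-|w|^2/8}$. For these velocities, $\int b\,(\psi^2-1)\,d\sigma\le-c|v-v_*|^{2s}$. Using \eqref{tay} for the others, we find for small $\vt$ that
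\[
\iint Bp_*(\psi^2-1)\,d\sigma dv_*\le-\lambda\jv^{\gamma+2s}+C\mathbf 1_{|v|\le2}.
\]
Since $\jv^\gamma=o(\jv^{\gamma+2s})$ at infinity, \eqref{three} becomes
\[
2(Q(p,h),h)_1\le-\int Bp_*(g'-\psi g)^2-\lambda\|\jv^{\gamma/2+s}g\|^2+C\|g\|^2 .
\]
By \eqref{tay}, the two negative terms together control $\int Bp_*(g'-g)^2$. According to \cite[Theorem 1]{GS2}, this quantity dominates the double integral in $|g|_N^2$ whenever $p\ge0$ has bounded mass and keeps a fixed positive mass in a fixed ball outside every tube of a fixed radius. The bounds on $p$ ensure this, and the proof is complete. \qed

\end{document}
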